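\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\hP{\widehat{\mathbb{P}}}
\def\hE{\widehat{\mathbb{E}}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\tZ{\widetilde{Z}}
\def\tY{\widetilde{Y}}
\def\tW{\widetilde{W}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Kingman's model with random mutation probabilities:\\ condensation at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
For Kingman's model with i.i.d.\ mutation probabilities, Yuan proved that condensation at the top of the support of the mutant distribution forces a Lyapunov exponent to vanish. He left open the problem of finding a necessary and sufficient condition. We give one, for every mutant distribution and every law of the mutation probability. If the mutant distribution has finite lower local dimension at its top, the vanishing of the exponent is sufficient outside one explicit surface of parameters, and we determine what happens on that surface. If the dimension is finite and exceeds $1$, the condensate survives at the critical point exactly when randomness shifts this point. It then disappears by a jump, which never happens in the deterministic model.
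\end{abstract}

\section{Motivation and background}

Kingman's house-of-cards model \cite{K78} describes an infinite haploid population under selection and mutation. Individuals reproduce in proportion to their fitness, and a fraction $b$ of the offspring receives a new fitness drawn from a mutant distribution $Q$. For small $b$, a positive part of the population may accumulate at the largest fitness value. Kingman determined when this condensation occurs, and Dereich and M\"orters \cite{DM13} described how the condensate forms. Coron and H\'enard \cite{CH24} studied a periodic version.

Yuan \cite{Y22} replaced $b$ by an i.i.d.\ sequence and proved convergence to an equilibrium. He characterised condensation when the initial population contains individuals fitter than all mutants. In the remaining case he showed that there is no condensation if a certain exponent $\Lambda\le0$ is negative, and stated the search for a necessary and sufficient condition as an open problem. The sequel \cite{Y20} expresses $\Lambda$ through determinants and estimates it, but does not decide the case $\Lambda=0$.

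We solve this problem by writing the condensate in terms of the sum of the partition functions of a disordered pinning model. Mourrat \cite{M12} proved that this sum is finite in the interior of the delocalised phase, for polynomial kernels and disorder with all exponential moments. The main difficulty in Yuan's problem lies at the boundary of that phase, where we know of no earlier result on the sum. The answer involves the relevance of disorder, that is, the shift of the critical point studied in \cite{DGLT09,CdH13,BL18}. The closest results in spirit are those of Junk and Lacoin \cite{JL24,JL25} on strong and very strong disorder for directed polymers.

\section{Models}

\subsection{Kingman's model with random mutation probabilities}

Let $(\beta_n)_{n\ge0}$ be i.i.d.\ copies of a random variable $\beta\in[0,1)$ with $\P(\beta>0)>0$. Let $Q\ne\delta_0$ and $P_0$ be probability measures on $[0,1]$. The fitness distributions evolve by
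\begin{equation}\label{dyn}
P_n(dx)=(1-\beta_n)\frac{xP_{n-1}(dx)}{\int yP_{n-1}(dy)}+\beta_nQ(dx),\qquad n\ge1.
\end{equation}
Write $S_Q$ and $h\ge S_Q$ for the largest points of the supports of $Q$ and $P_0$, and $\mu(x)$ for $\mu(\{x\})$. The backward sequence is defined by $P_n^n=\delta_h$ and
\begin{equation}\label{back}
P_{j-1}^n(dx)=(1-\beta_j)\frac{xP_j^n(dx)}{\int yP_j^n(dy)}+\beta_jQ(dx),\qquad 1\le j\le n.
\end{equation}

\subsection{Known results on convergence and condensation}

By \cite[Lemma 1 and Theorem 2]{Y22}, $P_0^n$ converges in total variation, for every realisation, to a random probability measure $\I$, and $P_n$ converges to $\I$ in distribution. There is \emph{condensation} if $Q(h)=0$ and $\I(h)>0$ a.s. Write $\I_Q$ for $\I$ when $h=S_Q$, and put
\[
\Lambda:=\E\left[\ln\frac{S_Q(1-\beta)}{\int y\,\I_Q(dy)}\right]\in[-\infty,0].
\]

\begin{theorem}[{Yuan \cite[Theorem 3]{Y22}}]\label{yuan}
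If $h>S_Q$, there is condensation if and only if $\Lambda+\ln(h/S_Q)>0$. If $h=S_Q$ and $\Lambda<0$, there is no condensation.
\end{theorem}

From now on we consider the open case, so we assume
\[
h=S_Q,\qquad Q(S_Q)=0.
\]

\subsection{The associated pinning model}

Put $\gamma_n=\beta_n/(1-\beta_n)$, $\gamma=\beta/(1-\beta)$ and $K(n)=\int(x/S_Q)^nQ(dx)$. A \emph{path} with $k$ steps is a sequence of integers $t_0<\dots<t_k$, and its \emph{weight} is $\prod_{l=1}^kK(t_l-t_{l-1})\gamma_{t_l}$. Let $Z_{i,j}$ be the total weight of the paths from $i$ to $j$, with $Z_{i,i}=1$. Set
\[
Z_n=Z_{0,n},\qquad \Sigma_{j,n}=\sum_{m=j}^nZ_{j,m},\qquad \Sigma_n=\Sigma_{0,n},\qquad \Sigma=\sum_{n\ge0}Z_n.
\]
Thus $Z_n$ is the partition function of a pinning model with kernel $K$ and disorder $\ln\gamma_n$.

\begin{proposition}\label{rep}
The condensate size $\I_Q(S_Q)$ has the law of $(1-\beta_0)/\Sigma$. The event $\{\Sigma<\infty\}$ has probability $0$ or $1$, and $\Lambda=-\limsup_n n^{-1}\ln\Sigma_n$ a.s.
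\end{proposition}

The criterion uses three parameters. The first two are
\[
\rho:=\E[\gamma]\sum_{n\ge1}K(n)=\E\left[\frac{\beta}{1-\beta}\right]\int\frac{x\,Q(dx)}{S_Q-x},\qquad
d:=\liminf_{n\to\infty}\frac{\ln(1/K(n))}{\ln n},
\]
and both may be infinite. Integration by parts shows that $K(n)=O(n^{-s})$ if and only if $Q([S_Q-\epsilon,S_Q])=O(\epsilon^s)$. So $d$ is the lower local dimension of $Q$ at $S_Q$.

For $\lambda>0$, the \emph{$\lambda$-model} has the mutation odds $\lambda\gamma_n$ in place of $\gamma_n$. We write $\Lambda(\lambda)$ and $\Sigma(\lambda)$ for its quantities. The third parameter is the critical point
\[
\lambda_c:=\sup\{\lambda>0:\Lambda(\lambda)=0\},\qquad \sup\emptyset:=0.
\]
We shall see that $1/\rho\le\lambda_c<\infty$, and that $\Lambda(\lambda)=0$ exactly when $\lambda\le\lambda_c$.

When $\rho=1$, the numbers $q(n):=\E[\gamma]K(n)$, $n\ge1$, form a probability distribution. We then define the size-biased law $\hP$ as follows. The sequence $0=\tau_0<\tau_1<\cdots$ is a renewal process with step law $q$. Given this process, the $\gamma_n$ are independent, with the size-biased law of $\gamma$ at the renewal times and the law of $\gamma$ elsewhere. We put
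\[
N:=\inf\{k:Z_{\tau_k}>2\}.
\]

\section{Main results}

\subsection{Condensation criterion}

\begin{theorem}[Condensation criterion]\label{main}
Let $h=S_Q$ and $Q(S_Q)=0$.
\begin{enumerate}
\item If $\rho<1$, there is condensation.
\item If $\rho>1$, there is condensation if and only if $\sup_nZ_n<\infty$ a.s. If in addition $d<\infty$, there is condensation if and only if $\Lambda=0$.
\item If $\rho=1$, then $\Lambda=0$, and there is condensation if and only if $\hE[N]<\infty$. If in addition $d>1$, there is condensation if and only if $\lambda_c>1$.
\item If $d=\infty$ and $\E[(1-\beta)^{-\epsilon}]<\infty$ for some $\epsilon>0$, there is condensation if and only if $\lambda_c>1$.
\end{enumerate}
\end{theorem}

Parts 1--3 cover all pairs $(Q,\beta)$. In particular, Yuan's necessary condition $\Lambda=0$ is sufficient whenever $d<\infty$ and $\rho\ne1$, with no regularity assumption on $Q$ and no moment assumption on $\beta$.

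\begin{remark}
There are two cases in which our criterion is not expressed through $\Lambda$ or $\lambda_c$. One is $\rho=d=1$. The other is $d=\infty$ with all positive moments of $1/(1-\beta)$ infinite. Appendix \ref{app} shows that the criterion $\lambda_c>1$ is false in both. We do not obtain a closed formula for $\lambda_c$.
\end{remark}

The idea behind part 2 is the following. If $\rho>1$, then $Z_n$ tends to grow in the mean, so it can stay bounded only by being summable. If $Z_n$ is unbounded, there are stretches of environment on which it gains any prescribed factor. When $d<\infty$, jumping from one such stretch to the next has only a polynomial cost, and this forces $\Lambda<0$.

\subsection{The critical point}

\begin{corollary}\label{crit}
Suppose $\lambda_c>0$ and $1<d<\infty$. The $\lambda$-model has condensation for $\lambda<\lambda_c$ and none for $\lambda>\lambda_c$. At $\lambda=\lambda_c$ it has condensation if and only if $\lambda_c>1/\rho$. Under the assumptions of Theorem \ref{main}--4, it has condensation exactly for $\lambda<\lambda_c$.
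\end{corollary}

In the language of pinning, $1/\rho$ is the annealed critical point. So for our kernels with $1<d<\infty$, Mourrat's theorem extends to the critical point exactly when the disorder is relevant. The next corollary gives explicit conditions under which no exception remains.

\begin{corollary}\label{expl}
Suppose that $\beta$ is not constant, that $d<\infty$, and that $Q([S_Q-\epsilon,S_Q])=O(\epsilon^{3/2})$. Then there is condensation if and only if $\Lambda=0$. The exponent $3/2$ cannot be lowered.
\end{corollary}

\noindent{\bf Example 1.} Let $Q(dx)=d(1-x)^{d-1}dx$ with $3/2\le d<\infty$. For constant $\beta=b$, Kingman's condensate size is $(1-bd/(d-1))^+$, which vanishes continuously. Now let $\beta$ be non-constant, with $\E[\gamma]<\infty$. The condensate size of the $\lambda$-model decreases to an a.s.\ positive value as $\lambda\uparrow\lambda_c$, and it is zero for $\lambda>\lambda_c$. Arbitrarily weak randomness therefore makes the transition discontinuous.

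Section \ref{srep} proves Proposition \ref{rep}, and Section \ref{ssamp} contains two lemmas that are used repeatedly. Section \ref{snot1} treats $\rho\ne1$, Sections \ref{sprep} and \ref{sone} treat $\rho=1$, and Section \ref{sinf} treats $d=\infty$. The corollaries are proved in Section \ref{scor}.

\section{Proofs}

Dividing all fitness values by $S_Q$, we assume $S_Q=1$. We write $\F_n=\sigma(\gamma_1,\dots,\gamma_n)$, and $c,C$ for positive constants that may change from line to line.

\subsection{Proof of Proposition \ref{rep}}\label{srep}

The sequence $K$ is positive and non-increasing, with $K(0)=1$ and
\begin{equation}\label{K}
K(m+n)\ge K(m)K(n).
\end{equation}
Hence deleting a point from a path does not decrease the product of its $K$-factors. For $i\le j\le n$ we also have
\begin{equation}\label{mult}
Z_{i,n}\ge Z_{i,j}Z_{j,n},\qquad \Sigma_n\le\Sigma_j\,\Sigma_{j,n}.
\end{equation}
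For the second inequality, split a path at its last point in $[0,j]$ and use that $K$ is non-increasing.

\begin{proof}[Proof of Proposition \ref{rep}]
Let $\mu_j=\delta_1+\sum_{i=j+1}^n\gamma_i\Sigma_{i,n}\,x^{i-j-1}Q$. Decomposing paths at their first step gives $\int x\,\mu_j(dx)=\Sigma_{j,n}$. Thus $\mu_{j-1}=x\mu_j+\gamma_j\Sigma_{j,n}Q$, and this measure has mass $\Sigma_{j,n}/(1-\beta_j)$. The normalised measures $\mu_j$ therefore solve \eqref{back}, and
\begin{equation}\label{ident}
P_0^n(1)=\frac{1-\beta_1}{\Sigma_{1,n}},\qquad \int yP_0^n(dy)=(1-\beta_1)\frac{\Sigma_n}{\Sigma_{1,n}}.
\end{equation}
The first identity gives the law of the condensate. By \eqref{K}, the mean of $P_0^n$ lies in $[K(1),1]$. So the second identity shows that $\{\Sigma<\infty\}$ is a tail event.

If $\E\ln(1+\gamma)<\infty$, then \eqref{ident} and bounded convergence give $\E\ln\Sigma_n-\E\ln\Sigma_{n-1}\to-\Lambda$. By \eqref{mult} and the subadditive ergodic theorem, $n^{-1}\ln\Sigma_n\to-\Lambda$ a.s. If $\E\ln(1+\gamma)=\infty$, then $\Lambda=-\infty$. In this case $\Sigma_n\ge K(1)^n\gamma_n$ and the Borel--Cantelli lemma give $\limsup n^{-1}\ln\Sigma_n=\infty$.
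\end{proof}

So condensation is equivalent to $\P(\Sigma<\infty)>0$, and it implies $\Lambda=0$. For $\lambda<\lambda'$ we have $\Sigma_n(\lambda)\le\Sigma_n(\lambda')\le(\lambda'/\lambda)^n\Sigma_n(\lambda)$. Hence $\Lambda(\lambda)=0$ exactly when $\lambda\le\lambda_c$. The bound $\Lambda(\lambda)\le-\E\ln(1+\lambda\gamma)-\ln K(1)$ gives $\lambda_c<\infty$. Finally,
\begin{equation}\label{mean}
\E[\Sigma(\lambda)]=\sum_{k\ge0}(\lambda\rho)^k,
\end{equation}
which gives $\lambda_c\ge1/\rho$.

\subsection{Two lemmas on samplings}\label{ssamp}

A \emph{sampling} is a random sequence $0=\tau_0<\tau_1<\cdots$ for which the blocks $(\gamma_{\tau_{k-1}+1},\dots,\gamma_{\tau_k})$, $k\ge1$, are i.i.d. The underlying law may be $\P$ or $\hP$; in the two lemmas we denote it by $\P$. Put
\[
X_{i,j}=Z_{\tau_i,\tau_j},\qquad X_k=X_{0,k},\qquad N_t=\inf\{k:X_k>t\}\quad(t\ge1).
\]
Then $X_{i,j}$ depends only on the blocks $i+1,\dots,j$, and $X_{i,l}\ge X_{i,j}X_{j,l}$. For a sampling under the original law, the law of large numbers and Proposition \ref{rep} give
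\begin{equation}\label{lln}
-\Lambda\ge\frac{\E\ln X_m}{\E\tau_m}\qquad\text{if }\E\tau_1<\infty\text{ and }\E\ln^-X_m<\infty.
\end{equation}

\begin{lemma}\label{occ}
If $\E[X_L^\theta]>1$ for some $L\ge1$ and $\theta>0$, then $\E\sum_{k<N_t}X_k^\theta<\infty$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\E[(X_L\wedge M)^\theta]=1+c>1$. Fix $0\le r<L$, and let $U_j=(X_{r+jL}\wedge Mt)^\theta$ and $T=\inf\{j:X_{r+jL}>t\}$. On $\{j<T\}$,
\[
U_{j+1}\ge U_j\,(X_{r+jL,\,r+(j+1)L}\wedge M)^\theta,
\]
and the last factor is independent of the first $r+jL$ blocks. So $\E[U_{j+1}-U_j;\,j<T]\ge c\,\E[U_j;\,j<T]$. Summing over $j$ gives $c\,\E\sum_{j<T}U_j\le(Mt)^\theta$. It remains to sum over $r$.
\end{proof}

The next lemma is a form of the rare-stretch strategy of \cite{BG04,GT06}.

\begin{lemma}\label{rare}
Suppose that $d<\infty$, that $\E[1/\gamma_{\tau_1}]<\infty$, and that
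\[
\E[\ln(1/K(\tau_1));\,\tau_1>x]\le Cx^{-c}\qquad\text{for all }x\ge1.
\]
If $N_2<\infty$ a.s., then there is $m$ with $\E\ln^-X_m<\infty$ and $\E\ln X_m>0$.
\end{lemma}

\begin{proof}
Let $D_m=\ln(1/K(\tau_m))+\max_{1\le j\le m}\ln^+(1/\gamma_{\tau_j})$. Paths with one step give $\ln X_{i,j}\ge-D_m$ for all $i\le j\le m$.

There are infinitely many $n$ with $K(n)\ge n^{-d-1}$. For such $n$ take $m=\lfloor n^{c/(1+c)}\rfloor$. Among the first $m$ blocks, those of length at most $n/m$ have total length at most $n$. By \eqref{K},
\[
\E\ln(1/K(\tau_m))\le(d+1)\ln n+Cm(n/m)^{-c}\le(d+1)\ln n+C.
\]
The second term of $D_m$ has mean at most $\ln(1+m\E[1/\gamma_{\tau_1}])$. So there is $C_0>0$ such that $\E D_m\le C_0\ln m$ for infinitely many $m$.

Let $M=e^{4C_0}$. Restarting at $N_2$ repeatedly shows that $N_M<\infty$ a.s. Choose $L$ with $\P(N_M\le L)\ge1/2$. Restarting $\ell$ times gives $\P(N_{M^\ell}\le\ell L)\ge2^{-\ell}$.

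For $m$ as above, let $\ell$ be the largest integer with $2^\ell\ell L\le m$, so that $\ell\sim\log_2m$. The first $m$ blocks contain $2^\ell$ disjoint windows of $\ell L$ blocks each. With probability at least $1-e^{-1}>1/2$, one of the windows contains $i<j$ with $X_{i,j}>M^\ell$. Since $X_m\ge X_{0,i}X_{i,j}X_{j,m}$,
\[
\E\ln X_m\ge\tfrac12\,\ell\ln M-2\,\E D_m\ge2C_0(\ell-\ln m).
\]
This is positive for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\rho\neq1$}\label{snot1}

\begin{proof}[Proof of parts 1 and 2]
Part 1 follows from \eqref{mean}. Let $\rho>1$. There is $z<1$ with $\E[\gamma]\sum_{n\ge1}z^nK(n)\ge1$. Then $\sum_nz^n\E Z_n=\infty$, so $\E Z_L>1$ for some $L$. Lemma \ref{occ}, with $\tau_k=k$ and $\theta=1$, shows that $\Sigma<\infty$ a.s.\ on $\{\sup_nZ_n<\infty\}$. The converse inclusion is clear. This proves the first assertion, and shows that in the absence of condensation $\sup_nZ_n=\infty$ a.s.

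Suppose now that $d<\infty$ and $\sup_nZ_n=\infty$ a.s. We must show that $\Lambda<0$. Choose $a>0$ with $\P(\gamma\ge a)>0$, and sample at the successive sites where $\gamma_n\ge a$. Then $\tau_1$ is geometric and $\ln(1/K(j))\le j\ln(1/K(1))$, so the integrability assumptions of Lemma \ref{rare} hold.

The successive times $n$ at which $Z_n>2/(aK(1))$ are finite stopping times. Almost surely one of them is followed by $\gamma_{n+1}\ge a$, and then $Z_{n+1}>2$. Thus $N_2<\infty$ a.s. Lemma \ref{rare} and \eqref{lln} give $\Lambda<0$.
\end{proof}

\subsection{Preparations for the case $\rho=1$}\label{sprep}

Throughout this section $\rho=1$. Put $\eta_n=\gamma_n/\E[\gamma]$, $\xi_n=\eta_n-1$, and
\[
\bar q(n)=\sum_{j>n}q(j),\qquad u_n=\E Z_n,\qquad \sigma^2=\E[\xi_1^2],\qquad R=\sum_{n\ge1}u_n^2.
\]
We use the convention $\sigma^2R=0$ when $\sigma=0$. The sequence $u$ is the renewal sequence of $q$, so $\sum u_n=\infty$ and
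\begin{equation}\label{ren}
\sum_{i\le n}u_i\,\bar q(n-i)=1.
\end{equation}
Kaluza's theorem \cite{Ka28} states that if a power series has positive log-convex coefficients, then all non-constant coefficients of its reciprocal are non-positive. The sequence $\bar q$ is a moment sequence, hence log-convex. So \eqref{ren} shows that $u$ is non-increasing.

Define
\[
Y_n=\sum_{i<n}Z_i\,q(n-i),\qquad W_n=\sum_{i\le n}Z_i\,\bar q(n-i),\qquad p_n=\frac{Y_n}{W_{n-1}}\in(0,1).
\]
Then $Z_n=\eta_nY_n$ and
\begin{equation}\label{W}
W_n=W_{n-1}(1+p_n\xi_n)=\Sigma_n-\sum_{i=1}^nY_i.
\end{equation}
Thus $W$ is a positive martingale with $W_0=1$ and $W_n\ge Z_n$. It follows that
\begin{equation}\label{doob}
\P(\sup_nZ_n>t)\le1/t.
\end{equation}
If $\Sigma<\infty$, then $W_n\to0$ by dominated convergence.

We treat $\sigma^2R\le1$ and $\sigma^2R>1$ separately. Fix $\vartheta=1/20$, and for $0\le t<1$ let
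\[
\phi_+(t)=-\vartheta^{-1}\ln\E[(1+t\xi_1)^{\vartheta}],\qquad
\phi_-(t)=\vartheta^{-1}\ln\E[(1+t\xi_1)^{-\vartheta}].
\]
Both functions are non-negative. The function $\phi_+$ is bounded, and it is non-decreasing because the expectation inside is concave in $t$ and maximal at $0$. If $\sigma>0$, Fatou's lemma gives $\phi_+(t)\ge ct^2$. If $0<\sigma<\infty$, dominated convergence gives
\begin{equation}\label{phi}
\phi_\pm(t)\sim\tfrac12(1\mp\vartheta)\sigma^2t^2\qquad(t\to0).
\end{equation}

\begin{lemma}\label{weak}
If $\sigma^2R\le1$, there is no condensation.
\end{lemma}

The proof uses a quadratic functional of the kind introduced for directed polymers by Carmona and Hu \cite{CH06}.

\begin{proof}
If $\sigma=0$, then $\Sigma=\sum u_n=\infty$. Let $\sigma>0$, so that $R<\infty$. Suppose for a contradiction that $\Sigma<\infty$ a.s. Then $W_n\to0$ a.s.

\emph{Step 1: a supermartingale.} Let $g(k)=\sum_{m\ge0}u_mu_{m+k}$. This sequence is positive and non-increasing, and $\sum g(k)=\infty$. For a non-negative sequence $\nu$ on $\{1,2,\dots\}$ with finite sum $|\nu|$, put
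\[
J(\nu)=\sum_{m\ge1}(\nu*u)(m)^2=\sum_{k,l}\nu(k)\nu(l)g(|k-l|),\qquad B(\nu)=\sum_k\nu(k)g(k).
\]
Let $\nu_n(k)=\sum_{i\le n}Z_iq(n+k-i)$ and $\nu_n^-(k)=\nu_{n-1}(k+1)$. Then $|\nu_n|=W_n$, $\nu_{n-1}(1)=Y_n$ and $\nu_n=\nu_n^-+\eta_nY_nq$. Write $J_n=J(\nu_n)$ and $B_n=B(\nu_n^-)$. For $m\ge1$ we have
\[
(q*u)(m)=u_m,\qquad (\nu_{n-1}*u)(m+1)=(\nu_n^-*u)(m)+Y_nu_m.
\]
Therefore
\begin{equation}\label{J}
\begin{aligned}
J_n&=J(\nu_n^-)+2\eta_nY_nB_n+\eta_n^2RY_n^2,\\
J_{n-1}&=J(\nu_n^-)+2Y_nB_n+(1+R)Y_n^2.
\end{aligned}
\end{equation}
Put $r_n=Y_nB_n/J_{n-1}\in(0,1/2)$. Then $J_n/J_{n-1}=v+f$, where
\[
v=1+2r_n\xi_n,\qquad f=(\eta_n^2R-1-R)Y_n^2/J_{n-1}.
\]
Given $\F_{n-1}$, the variable $f$ is increasing in $\eta_n$ and has mean $(\sigma^2R-1)Y_n^2/J_{n-1}\le0$. So $J$ is a supermartingale, with $J_0=R$.

By concavity, $(v+f)^\vartheta\le v^\vartheta+\vartheta v^{\vartheta-1}f$. Since $v^{\vartheta-1}$ is decreasing in $\eta_n$, the last term has non-positive conditional mean. Hence
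\begin{equation}\label{drift}
\E[(J_n/J_{n-1})^\vartheta\mid\F_{n-1}]\le e^{-\vartheta\phi_+(2r_n)}.
\end{equation}

\emph{Step 2: comparison of $r_n$ with $p_n$.} We claim that if $\nu(k)=\int x^k\mu(dx)$ for a measure $\mu$ on $[0,1)$, then
\begin{equation}\label{geo}
J(\nu)\le|\nu|B(\nu)+g(0)\sum_k\nu(k)^2.
\end{equation}
The function $H(x)=(1-x)\sum_{k\ge1}g(k)x^{k-1}$ is the mean of $g$ under a geometric law, so it is non-increasing. The off-diagonal part of $J(\nu)$ and the product $|\nu|B(\nu)$ are the integrals of, respectively,
\[
\frac{x(1-y)H(x)+y(1-x)H(y)}{1-xy}\qquad\text{and}\qquad\frac{H(x)+H(y)}2
\]
against $\frac{xy}{(1-x)(1-y)}\mu(dx)\mu(dy)$. In the first expression the two coefficients add up to at most $1$, and the larger coefficient multiplies the smaller value of $H$. This proves \eqref{geo}.

The sequence $\nu_n^-$ has the form required in \eqref{geo}. It is non-increasing, and $K(1)Y_n\le\nu_n^-(1)\le Y_n$. Hence $B_n\ge cY_n$, and for every $L$,
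\[
\sum_k\nu_n^-(k)^2\le LY_n^2+\frac{W_{n-1}B_n}{g(1)+\dots+g(L)}.
\]
Inserting these bounds in \eqref{J} gives
\[
J_{n-1}\le W_{n-1}B_n\left(1+\frac{g(0)}{g(1)+\dots+g(L)}+C_L\,p_n\right).
\]
Taking $L$ large, we see that $r_n\ge0.99\,p_n$ whenever $p_n$ is small enough.

Put $j_n=J_n/W_n^2$, so that $p_n^2\le j_{n-1}$ by \eqref{J}. Since $4(0.99)^2\cdot\frac{19}{21}>\frac72$, it follows from \eqref{phi} that there is $\epsilon>0$ such that
\begin{equation}\label{cmp}
j_{n-1}\le\epsilon\quad\Longrightarrow\quad\phi_-(p_n)\le\tfrac27\,\phi_+(2r_n).
\end{equation}

\emph{Step 3: the contradiction.} Let $C_1=4^{1/\vartheta}$. There is $n_0$ with $\P(j_{n_0}\le\epsilon C_1^{-3})>0$. Otherwise $\E J_n\le R$ would make $W$ bounded in $L^2$, which is incompatible with $W_n\to0$. Condition on $\F_{n_0}$ and work on this event. Put
\[
A_n=\sum_{n_0<k\le n}\phi_+(2r_k),\qquad A_n'=\sum_{n_0<k\le n}\phi_-(p_k).
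\]
By \eqref{drift} and \eqref{W}, the processes $(e^{A_n}J_n/J_{n_0})^\vartheta$ and $(e^{A_n'}W_n/W_{n_0})^{-\vartheta}$ are non-negative supermartingales started from $1$. With conditional probability at least $1/2$, neither ever exceeds $4$. In that case, for all $n\ge n_0$,
\begin{equation}\label{both}
J_n\le C_1J_{n_0}e^{-A_n},\qquad W_n\ge C_1^{-1}W_{n_0}e^{-A_n'}.
\end{equation}
Induction using \eqref{cmp} now shows that $j_n\le\epsilon$ and $A_n'\le\frac27A_n$ for all $n\ge n_0$. Consequently $J_n/W_n^3\le Ce^{-A_n/7}$, where $C$ is now allowed to be random.

Since $B_n\ge cY_n$, we have $Y_n^2\le Cr_nJ_{n-1}$. Therefore
\[
p_n^6\le CY_n^2r_n^2\,(J_{n-1}/W_{n-1}^3)^2\le CY_n^2\,(A_n-A_{n-1})\,e^{-2A_{n-1}/7}.
\]
By \eqref{W}, $\sum Y_n\le\Sigma$. The increments of $A$ are bounded, so H\"older's inequality gives
\[
\sum_{n>n_0}p_n^2\le C\,\Sigma^{2/3}\Big(\sum_{n>n_0}(A_n-A_{n-1})e^{-2A_{n-1}/7}\Big)^{1/3}<\infty.
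\]
Thus $A_n'$ is bounded. By \eqref{both}, $\inf_nW_n>0$ with positive probability, a contradiction.
\end{proof}

For the other regime we use $\hP$, which also appears in the relevance criterion of \cite{CdH13}. Under $\hP$ the renewal times form a sampling, and $N=N_2$. By the definition of $\hP$,
\begin{equation}\label{spine}
\E\sum_{\pi}\mathrm{weight}(\pi)\,f(\pi)=\hE\,f(\tau_0,\dots,\tau_k).
\end{equation}
Here $\pi$ runs over the $k$-step paths from $0$, and $f\ge0$ may also depend on the environment up to the end of the path.

Let $\tZ_n$ be the total weight of the paths from $0$ to $n$ all of whose points $t$ satisfy $Z_t\le2$. Then $\tZ_0=1$ and
\[
\tZ_n=\eta_n\tY_n1_{\{Z_n\le2\}}\le Z_n\wedge2,\qquad\text{where }\tY_n=\sum_{i<n}\tZ_i\,q(n-i).
\]

\begin{lemma}\label{strong}
If $\sigma^2R>1$, then $\E\sum_n\tZ_n^{1+\theta}<\infty$ for some $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
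We first find $n\ge1$ with $\E Z_n^2>n$. If $\sigma=\infty$, take $n=1$. Otherwise, solving the renewal equation for $Y$ gives $Y_n=u_n+\sum_{0<m<n}u_{n-m}\xi_mY_m$. By orthogonality,
\[
\E Y_n^2=u_n^2+\sigma^2\sum_{0<m<n}u_{n-m}^2\,\E Y_m^2.
\]
As $\sigma^2R>1$, the series $\sum_nz^n\E Y_n^2$ diverges for some $z<1$. Since $\E Z_n^2\ge\E Y_n^2$, the required $n$ exists.

By \eqref{spine}, $\E Z_n^2=\sum_{k=1}^n\hE[X_k;\tau_k=n]$. Hence $\hE X_L>1$ for some $L$, and by Fatou's lemma $\hE X_L^\theta>1$ for some $\theta<1$. Now \eqref{spine} and Lemma \ref{occ} give
\[
\E\sum_n\tZ_n^{1+\theta}\le\E\sum_n\tZ_nZ_n^\theta=\hE\sum_{k<N}X_k^\theta<\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\rho=1$}\label{sone}

Since $\lambda_c\ge1/\rho=1$, we have $\Lambda=0$.

\begin{proof}[Proof that condensation is equivalent to $\hE N<\infty$]
By \eqref{spine}, for every $\lambda>0$,
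\begin{equation}\label{suff}
\E\big[\Sigma(\lambda);\,\sup_nZ_n\le2\big]\le\sum_{k\ge0}\lambda^k\,\hP(N>k).
\end{equation}
The event on the left has probability at least $1/2$, by \eqref{doob}. Taking $\lambda=1$ shows that $\hE N<\infty$ implies condensation.

Conversely, assume condensation. By Lemma \ref{weak}, $\sigma^2R>1$, so we may take $\theta$ from Lemma \ref{strong}. Let
\[
G_m=\E\sum_{n\le m}\tZ_n=\hE\,\#\{k<N:\tau_k\le m\},
\]
which increases to $\hE N$. Fix $m$ and a small $\epsilon>0$. Put $s=\epsilon/G_m$ and $\psi(z)=-\ln\E e^{-sz\Sigma_m}$. The constants below depend on neither $m$ nor $\epsilon$.

\emph{An upper bound on $\psi$.} Under $\hP$, restart the sampling each time $X$ has gained a factor larger than $2$. This gives
\[
\E\big[\Sigma_m;\,\sup_nZ_n\le2^j\big]\le\hE\,\#\{k<N_{2^j}:\tau_k\le m\}\le jG_m.
\]
With \eqref{doob} we get $1-e^{-\psi(z)}\le2^{-j}+\epsilon zj$. Choosing $j=\lceil\log_2(1/(\epsilon z))\rceil$ yields
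\begin{equation}\label{psi}
\psi(z)^2\le C(\epsilon z)^{1+\theta},\qquad 0\le z\le2.
\end{equation}

\emph{A lower bound on $\psi(1)$.} For $n\le m$ and a deterministic vector $\mathbf z=(z_0,\dots,z_n)\ge0$, put
\[
\Gamma_n(\mathbf z)=\sum_{i\le n<j\le m}z_i\,q(j-i)\,\eta_j\Sigma_{j,m},\qquad
\Psi_n(\mathbf z)=-\ln\E e^{-s\Gamma_n(\mathbf z)}.
\]
Then $\Psi_m=0$ and $\psi(1)=s+\Psi_0(1)$. Now take $\mathbf z=(z_0,\dots,z_{n-1})$, and let $y=\sum_{i<n}z_iq(n-i)$. We have
\[
\Gamma_{n-1}(\mathbf z)=\Gamma_n(\mathbf z,0)+\eta_ny\,\Sigma_{n,m},\qquad
v+\Gamma_n(\mathbf z,v)=\Gamma_n(\mathbf z,0)+v\,\Sigma_{n,m}.
\]
The function $D(v)=sv+\Psi_n(\mathbf z,v)-\Psi_n(\mathbf z,0)$ is non-negative and non-decreasing. Both $\Gamma_n(\mathbf z,0)$ and $\Sigma_{n,m}$ are increasing functions of $\gamma_{n+1},\dots,\gamma_m$. Harris's inequality therefore gives $D(v)\le-\ln\E e^{-sv\Sigma_{n,m}}\le\psi(v)$. Moreover,
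\[
\Psi_{n-1}(\mathbf z)-\Psi_n(\mathbf z,0)=-\ln\E e^{-D(\eta_ny)}\ge\E\big[1-e^{-D(\eta_ny)}\big].
\]
Apply this conditionally on $\F_{n-1}$, with $\mathbf z=(\tZ_0,\dots,\tZ_{n-1})$. Using $\tZ_n\le\eta_n\tY_n$ and $1-e^{-x}\ge x-x^2/2$, we obtain
\[
\E\Psi_{n-1}(\tZ_0,\dots,\tZ_{n-1})\ge\E\Psi_n(\tZ_0,\dots,\tZ_n)+s\,\E\tZ_n-\tfrac12\E[\psi(\tZ_n)^2].
\]
Summing over $n$, and using \eqref{psi} and Lemma \ref{strong}, gives $\psi(1)\ge\epsilon-C\epsilon^{1+\theta}$.

So for a fixed small $\epsilon$ we have $\E e^{-\epsilon\Sigma_m/G_m}\le e^{-\epsilon/2}$ for all $m$. As $\Sigma<\infty$ a.s., this is impossible if $G_m\to\infty$. Hence $\hE N<\infty$.
\end{proof}

The last assertion of part 3 follows from part 4 when $d=\infty$, because $\rho=1$ implies $\E[\gamma]<\infty$. For $d<\infty$ it is contained in the next result.

\begin{proposition}\label{equiv}
If $\rho=1$ and $1<d<\infty$, the following are equivalent:
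\begin{enumerate}
\item[(i)] there is condensation;
\item[(ii)] $\sigma^2R>1$ and $W_n\to0$ a.s.;
\item[(iii)] $\hE\ln X_m>0$ for some $m$;
\item[(iv)] $\lambda_c>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{weak} shows that (i) implies (ii).

Assume (ii), and let $\tW_n=\sum_{i\le n}\tZ_i\,\bar q(n-i)\le W_n$. We have $\tW_n=\tW_{n-1}-\tY_n+\tZ_n$ and $\E[\tZ_n\mid\F_{n-1}]\le\tY_n\le\tW_{n-1}$. Hence $\E\tW_n^2\le\E\tW_{n-1}^2+\E\tZ_n^2$. By Lemma \ref{strong}, $\tW$ is bounded in $L^2$, so $\E\tW_n\to0$. On the other hand, \eqref{spine} gives
\[
\E\tW_n=\sum_k\hP(\tau_k\le n<\tau_{k+1},\,N>k)\ge\hP(N=\infty).
\]
Thus $N<\infty$, $\hP$-a.s. The other assumptions of Lemma \ref{rare} hold under $\hP$, because $1<d<\infty$ and $\hE[1/\gamma_{\tau_1}]\le1/\E[\gamma]$. This gives (iii).

Assume (iii). For small $\delta>0$ we have $\hE X_1^{-\delta}\le\E[\gamma^{1-\delta}]\sum_nK(n)^{1-\delta}<\infty$, since $d>1$. So $X_m$ has a finite negative moment, and (iii) gives $\hE X_m^{-\delta}<1$ for $\delta$ small enough. Therefore
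\[
\hP(N>k)\le2^\delta\big(\hE X_m^{-\delta}\big)^{\lfloor k/m\rfloor}
\]
decays exponentially. By \eqref{suff}, some $\lambda$-model with $\lambda>1$ has condensation, which gives (iv).

Finally, (iv) and part 2 give $\Sigma\le\Sigma(\lambda_c)<\infty$ a.s., which is (i).
\end{proof}

\subsection{Proof of Theorem \ref{main} for $d=\infty$}\label{sinf}

We may assume that $\E[\gamma^\epsilon]<\infty$ with $0<\epsilon\le1$. Since $d=\infty$, we have $\sum_nnK(n)^\theta<\infty$ for every $\theta>0$. We use repeatedly that $(\sum x_i)^\theta\le\sum x_i^\theta$ for $\theta\le1$.

\begin{proof}[Proof that condensation implies $\lambda_c>1$]
We first show that $\E Z_n^\theta\to0$ for some $\theta\in(0,\epsilon]$. If $\E Z_L^\epsilon\le1$ for all $L$, this holds with $\theta=\epsilon/2$, by uniform integrability.

Otherwise Lemma \ref{occ} applies, with $\tau_k=k$ and exponent $\epsilon$. Choose $t\ge1$ with $\P(\Sigma>t)<1$, and let $T=\inf\{n:\Sigma_n>t\}$, so that $T\le N_t$. From $Z_n^\epsilon\le\gamma_n^\epsilon\sum_{i<n}Z_i^\epsilon K(n-i)^\epsilon$ we get
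\[
\E[Z_T^\epsilon;\,T<\infty]\le\E[\gamma^\epsilon]\sum_{n\ge1}K(n)^\epsilon\;\E\sum_{i<T}Z_i^\epsilon<\infty.
\]
Since $\Sigma_T\le t+Z_T$ and $\P(T<\infty)<1$, we have $\kappa:=\E[\Sigma_T^\theta;T<\infty]<1$ for small $\theta$. By \eqref{mult}, $\E\Sigma_n^\theta\le t^\theta+\kappa\,\E\Sigma_n^\theta$. So $\E\Sigma^\theta<\infty$, and $\E Z_n^\theta\to0$ by dominated convergence.

We now use the fractional moment criterion of \cite{DGLT09}. Splitting a path at the step that enters $[L,\infty)$ gives
\[
\E\Sigma_n^\theta\le\E\Sigma_{L-1}^\theta+\kappa_L\,\E\Sigma_n^\theta,\qquad
\kappa_L:=\E[\gamma^\theta]\sum_{j<L}\E[Z_j^\theta]\sum_{i\ge L-j}K(i)^\theta.
\]
Since $\E Z_j^\theta\to0$ and $\sum_iiK(i)^\theta<\infty$, we can fix $L$ with $\kappa_L<1$. In the $\lambda$-model with $\lambda>1$, this constant is at most $\lambda^{\theta L}\kappa_L$. It is still below $1$ for $\lambda$ close to $1$. Then $\E\Sigma(\lambda)^\theta<\infty$, and so $\lambda_c>1$.
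\end{proof}

For the converse we use concentration at a fixed number of steps, an idea from \cite{GT05}. We need the following inequality \cite[Theorem 6.7]{BLM13}. Let $f$ be a function of finitely many independent variables, and let $f_i$ be its infimum over the $i$th variable. If $\sum_i(f-f_i)^2\le v$, then $\P(f>\E f+x)\le e^{-x^2/(2v)}$ for all $x>0$.

\begin{proof}[Proof that $\lambda_c>1$ implies condensation]
Fix $\lambda>1$ with $\Lambda(\lambda)=0$. Let $V_k(\gamma,K)$ be the total weight of the $k$-step paths from $0$. Since $\Sigma=\sum_kV_k(\gamma,K)$, it suffices to show that $V_k$ decays exponentially.

\emph{Step 1: truncated environment.} Fix $M\ge1$ and let $\gamma_n'=\gamma_n\wedge M$. We show that
\begin{equation}\label{trunc}
\limsup_kk^{-1}\ln V_k(\gamma',K)\le-\ln\lambda\quad\text{a.s.}
\end{equation}
Let $e^{f_{n,k}}$ be the total weight, in the environment $\lambda\gamma'$, of the paths from $0$ to $n$ with at most $k$ steps, with the factor $\lambda\gamma_n'$ omitted.

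Choose $a>0$ with $\P(\gamma\ge a)>0$, and consider the sampling generated by $\tau_1=\inf\{i\ge n:\gamma_i\ge a\}$. In the $\lambda$-model, \eqref{K} gives $X_1\ge aK(1)^{\tau_1-n}e^{f_{n,k}}$, while \eqref{lln} gives $\E\ln X_1\le0$. Hence $\E f_{n,k}\le C$, uniformly in $n$ and $k$.

Let $\delta_i$ be the fraction of $e^{f_{n,k}}$ carried by the paths through $i$, for $0<i<n$. Deleting $i$ is injective on these paths, and it divides their weights by at most $\lambda M$. So $\delta_i\le\lambda M/(1+\lambda M)$. Setting $\gamma_i$ to $0$ therefore lowers $f_{n,k}$ by $-\ln(1-\delta_i)\le(1+\lambda M)\delta_i$. Since $\sum_i\delta_i\le k$, the concentration inequality applies with $v=(1+\lambda M)^2k$.

Given $\alpha>0$, the Borel--Cantelli lemma now provides $c\in(0,\alpha)$ such that, a.s.\ for large $k$, $f_{n,k}\le\alpha k$ for all $n\le e^{ck}$. The paths ending at such $n$ contribute at most $M\lambda^{1-k}e^{2\alpha k}$ to $V_k(\gamma',K)$. Every other $k$-step path has a step longer than $e^{ck}/k$. These paths contribute at most
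\[
kM^k\Big(\sum_{j\ge1}K(j)\Big)^{k-1}\sum_{j>e^{ck}/k}K(j),
\]
which is superexponentially small because $d=\infty$. This proves \eqref{trunc}.

\emph{Step 2: removing the truncation.} Fix $\delta\in(0,1/2)$. Let $\Xi$ be the supremum, over all paths from $0$, of $\prod_lK(t_l-t_{l-1})^\delta\max(1,\gamma_{t_l}/M)$. Deleting the points with $\gamma_{t_l}\le M$ does not decrease this product. Hence, for $M$ large,
\[
\E\,\Xi^\epsilon\le\sum_{j\ge0}\Big(\E[\gamma^\epsilon;\gamma>M]\sum_{n\ge1}K(n)^{\delta\epsilon}\Big)^j<\infty.
\]
By H\"older's inequality,
\[
V_k(\gamma,K)\le\Xi\,V_k(\gamma',K^{1-\delta})\le\Xi\,V_k(\gamma',K)^{1-2\delta}\,V_k(\gamma,K^{1/2})^{2\delta}.
\]
Also $\E V_k(\gamma,K^{1/2})^\epsilon\le\big(\E[\gamma^\epsilon]\sum_nK(n)^{\epsilon/2}\big)^k$. So $V_k(\gamma,K^{1/2})\le e^{Ck}$ a.s.\ for large $k$, with $C$ independent of $\delta$ and $M$. Together with \eqref{trunc}, this gives
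\[
\limsup_kk^{-1}\ln V_k(\gamma,K)\le-(1-2\delta)\ln\lambda+2\delta C,
\]
which is negative for small $\delta$.
\end{proof}

\subsection{Proofs of the corollaries}\label{scor}

\begin{proof}[Proof of Corollary \ref{crit}]
The $\lambda$-model has the parameters $\lambda\rho$, $d$ and $\lambda_c/\lambda$. Apply Theorem \ref{main} to it.
\end{proof}

The condition $R=\infty$ in the next proof is the condition for relevance at all disorder strengths, established for regularly varying kernels by Berger and Lacoin \cite{BL18}. Here we can deduce what we need from Proposition \ref{equiv}.

\begin{proof}[Proof of Corollary \ref{expl}]
By Theorem \ref{main}, only the case $\rho=1$ needs attention, and there we must prove condensation. We have $\bar q(n)=O(n^{-1/2})$, so \eqref{ren} gives $\sum u_nz^n\ge c(1-z)^{-1/2}$ for $0<z<1$. For a square-summable sequence this series would be $o((1-z)^{-1/2})$. Hence $R=\infty$. Since $\sigma>0$, Proposition \ref{equiv} reduces the claim to $W_n\to0$ a.s.

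Suppose that $\lim W_n>0$ with positive probability. The positive martingale $\big(W_n\exp\sum_{k\le n}\phi_+(p_k)\big)^\vartheta$ converges. So on this event $\sum p_n^2<\infty$, and hence $\sum Y_n^2<\infty$. By \eqref{ren}, $\Sigma_n=\sum_{m\le n}u_{n-m}W_m$. Using \eqref{W} and the monotonicity of $u$, we get
\[
u_n\inf_mW_m\le\frac1n\sum_{i=1}^nY_i+\frac1n\sup_mW_m.
\]
By Hardy's inequality, the right side is square-summable. This contradicts $R=\infty$.

For sharpness, take $Q(dx)=d(1-x)^{d-1}dx$ with $1<d<3/2$. The distribution $q$ and the number $R$ depend only on $Q$. By \eqref{ren}, $u_n\le1/\sum_{j\le n}\bar q(j)=O(n^{d-2})$, so $R<\infty$. For any non-constant $\beta$ with $\rho=1$ and $\sigma^2\le1/R$, we have $\Lambda=0$, but Lemma \ref{weak} excludes condensation.
\end{proof}

\appendix
\section{Two examples in which the criterion $\lambda_c>1$ fails}\label{app}

\noindent{\bf Condensation with $\rho=d=\lambda_c=1$.} Let $Q$ have density proportional to $\ln^{-3}(e/(1-x))$, so that $K(n)\sim c/(n\ln^3n)$. Let $\gamma$ be lognormal, with $\rho=1$. For kernels that are regularly varying of index $-1$ and Gaussian disorder, the quenched and annealed critical points coincide \cite{AZ10}. Thus $\lambda_c=1$.

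Under $\hP$, $\ln X_k$ dominates a random walk whose steps have mean $\E[\eta_1\ln\eta_1]+\sum_nq(n)\ln q(n)$. The series converges, so this mean is positive when $\ln\gamma$ has large variance. Then $\hE N<\infty$, and there is condensation.

\noindent{\bf No condensation with $d=\infty$ and $\lambda_c\ge2$.} Let $Q$ be the law of $e^{-V}$, where $V$ is the positive $\frac12$-stable variable for which $K(n)=e^{-\sqrt n}$. Let $\gamma$ take the value $e^{1/\theta_j}$ with probability $\theta_j^2/100$ for $j\ge1$, and the value $0$ otherwise. The decreasing sequence $\theta_j\le2^{-j}$ is chosen below. Whatever the choice,
\[
\sum_n\P(K(n)\gamma_n\ge1)\ge\sum_j\lfloor\theta_j^{-2}\rfloor\,\theta_j^2/100=\infty.
\]
So $Z_n\ge1$ infinitely often, and there is no condensation.

Let $H_n^j$ be the total weight of the paths from $0$ to $n$ in the environment $2\gamma1\{\gamma\le e^{1/\theta_j}\}$, with the factor at $n$ omitted, and let $H_n^0=K(n)$. We choose the $\theta_j$ inductively so that
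\[
\E[(H_n^j)^{\theta_j}]\le C_jK(n)^{\theta_j}\qquad\text{for all }n\ge1,
\]
starting from $\theta_0=C_0=1$. Given this bound for $j-1$, Jensen's inequality gives $\E[(H_n^{j-1})^\theta]\le2K(n)^\theta$ for all $n$ once $\theta=\theta_j$ is small enough.

Since $\sqrt{x+y}\le\sqrt x+\frac12\sqrt y$ for $y\le x$, singling out the longest step gives
\[
(K^\theta)^{*l}(n)\le lK(n)^\theta\Big(\sum_{i\ge1}e^{-\theta\sqrt i/2}\Big)^{l-1}\le lK(n)^\theta(8/\theta^2)^{l-1}.
\]
Now split each path at the sites where $\gamma=e^{1/\theta}$. This yields
\[
\E[(H_n^j)^\theta]\le\sum_{l\ge1}\Big(\frac{2e\theta^2}{100}\Big)^{l-1}2^l(K^\theta)^{*l}(n)\le2K(n)^\theta\sum_{l\ge1}l\Big(\frac{32e}{100}\Big)^{l-1}.
\]
The series converges, which completes the induction.

Each truncated model therefore has $\Sigma<\infty$ a.s. By the deletion argument of Section \ref{sinf}, setting a weight $2\gamma_i$ to $0$ divides $\Sigma_n(2)$ by at most $1+2\gamma_i$. Hence $-\Lambda(2)\le\E[\ln(1+2\gamma);\gamma>e^{1/\theta_j}]$ for every $j$. The right side tends to $0$, because $\sum\theta_j<\infty$. Thus $\Lambda(2)=0$ and $\lambda_c\ge2$.

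\begin{thebibliography}{99}

\bibitem{AZ10} Alexander, K. S. and Zygouras, N. (2010). Equality of critical points for polymer depinning transitions with loop exponent one. {\em Ann. Appl. Probab.} {\bf 20}, 356--366.

\bibitem{BL18} Berger, Q. and Lacoin, H. (2018). Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. {\em J. Inst. Math. Jussieu} {\bf 17}, 305--346.

\bibitem{BG04} Bodineau, T. and Giacomin, G. (2004). On the localization transition of random copolymers near selective interfaces. {\em J. Stat. Phys.} {\bf 117}, 801--818.

\bibitem{BLM13} Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities}. Oxford University Press.

\bibitem{CH06} Carmona, P. and Hu, Y. (2006). Strong disorder implies strong localization for directed polymers in a random environment. {\em ALEA} {\bf 2}, 217--229.

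\bibitem{CdH13} Cheliotis, D. and den Hollander, F. (2013). Variational characterization of the critical curve for pinning of random polymers. {\em Ann. Probab.} {\bf 41}, 1767--1805.

\bibitem{CH24} Coron, C. and H\'enard, O. (2024). A periodic Kingman model for the balance between mutation and selection. Preprint.

\bibitem{DM13} Dereich, S. and M\"orters, P. (2013). Emergence of condensation in Kingman's model of selection and mutation. {\em Acta Appl. Math.} {\bf 127}, 17--26.

\bibitem{DGLT09} Derrida, B., Giacomin, G., Lacoin, H. and Toninelli, F. L. (2009). Fractional moment bounds and disorder relevance for pinning models. {\em Comm. Math. Phys.} {\bf 287}, 867--887.

\bibitem{GT05} Giacomin, G. and Toninelli, F. L. (2005). Estimates on path delocalization for copolymers at selective interfaces. {\em Probab. Theory Related Fields} {\bf 133}, 464--482.

\bibitem{GT06} Giacomin, G. and Toninelli, F. L. (2006). Smoothing effect of quenched disorder on polymer depinning transitions. {\em Comm. Math. Phys.} {\bf 266}, 1--16.

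\bibitem{JL24} Junk, S. and Lacoin, H. (2024). Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{JL25} Junk, S. and Lacoin, H. (2025). Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

\bibitem{Ka28} Kaluza, T. (1928). \"Uber die Koeffizienten reziproker Potenzreihen. {\em Math. Z.} {\bf 28}, 161--170.

\bibitem{K78} Kingman, J. F. C. (1978). A simple model for the balance between selection and mutation. {\em J. Appl. Probab.} {\bf 15}, 1--12.

\bibitem{M12} Mourrat, J.-C. (2012). On the delocalized phase of the random pinning model. In {\em S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. {\bf 2046}, 401--407.

\bibitem{Y22} Yuan, L. (2022). Kingman's model with random mutation probabilities: convergence and condensation I. {\em Adv. Appl. Probab.} {\bf 54}, 311--335. arXiv:2001.07033.

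\bibitem{Y20} Yuan, L. (2020). Kingman's model with random mutation probabilities: convergence and condensation II. {\em J. Stat. Phys.} {\bf 181}, 870--896.

\end{thebibliography}

\end{document}
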